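\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for gZK]{A short proof of well-posedness for the 2D generalized Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the local well-posedness
theorem of Linares and Pastor for the equation
$u_t+\partial_x\Delta u+u^ku_x=0$ on $\R^2$. The main observation is
that a free wave is bounded pointwise by a product $a(x)b(t)$. After
that, Kato smoothing and the Cauchy-Schwarz inequality control the
nonlinearity. No fractional Leibniz rule, retarded estimate or
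interpolation theorem is used, and one argument covers all $k\geq2$
and $s>\max\{1/4,1-2/k\}$. For $k=2$ the same tools give a brief proof
of global well-posedness in $H^s(\R^2)$, $s>3/4$, below the mass of
the solitary wave.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem (IVP) for the generalized
Zakharov-Kuznetsov (gZK) equation in the plane,
\begin{equation}\label{IVP}
\begin{cases}
u_t+\partial_x\Delta u+u^ku_x=0, & (x,y)\in\R^2,\ t>0,\\
u(x,y,0)=u_0(x,y),
\end{cases}
\end{equation}
with $u$ real and $k\geq2$ an integer. The case $k=1$ goes back to
Zakharov and Kuznetsov \cite{ZK}, as a model for ion-acoustic waves in
a magnetized plasma. Solutions that do not depend on $y$ solve the
generalized Korteweg-de Vries equation. Our purpose is to simplify the
well-posedness theory that Linares and Pastor developed for
\eqref{IVP} in \cite{LP2}.

We begin with the known results. Faminskii \cite{Fa} treated $k=1$,
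and Biagioni and Linares \cite{BL} treated $k=2$, both in $H^1$.
Linares and Pastor \cite{LP1,LP2} proved local well-posedness in $H^s$
for $s>3/4$ if $k\leq7$, and for $s>1-3/(2k-4)$ if $k\geq8$. Farah,
Linares and Pastor \cite{FaLP} lowered the second bound to $1-2/k$.
Ribaud and Vento \cite{RV} reached $s>1/4$ for $k=2$, $s>5/12$ for
$k=3$ and $s>1-2/k$ for $k\geq4$. Gr\"unrock \cite{Gr} reached the
critical regularity for every $k\geq3$, and Kinoshita \cite{Ki}
treated the endpoint $s=1/4$ for $k=2$. Global well-posedness for
$k=2$, below the mass of the solitary wave, was proved in \cite{LP2}
for $s>53/63$. Bhattacharya, Farah and Roudenko \cite{BFR} extended it
to $s>3/4$ by the $I$-method.

Smooth solutions of \eqref{IVP} conserve the mass and the energy,
\[
I_1(u)=\int u^2\,dxdy,\qquad
I_2(u)=\int\Big\{|\nabla u|^2-\frac{2u^{k+2}}{(k+1)(k+2)}\Big\}\,dxdy .
\]
The equation is invariant under the scaling
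\begin{equation}\label{scaling}
u_\lambda(x,y,t)=\lambda^{2/k}u(\lambda x,\lambda y,\lambda^3t),
\end{equation}
which preserves the $\dot H^{1-2/k}$ norm of the data.

The result we are mainly interested in is the following. It combines
Theorems 1.1 and 1.2 of \cite{LP2}.

\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[(a)] $3\leq k\leq7$, $s>3/4$, and $p=\frac{12(k-1)}{7-12\gamma}$
with $0<\gamma<1/12$;
\item[(b)] $k\geq8$, $s>1-\frac3{2(k-2)}$, and
$p=\frac{2(k-2)}{1-2\gamma}$ with $\gamma\in(0,1/2)$ so small that
$s>1-3/p$.
\end{itemize}
Given $R>0$, there is $T>0$ such that, whenever $\|u_0\|_{H^s}<R$, the
IVP \eqref{IVP} has exactly one solution on $[0,T]$ satisfying
\begin{gather}
u\in C([0,T];H^s(\R^2)),\label{b1}\\
\|D^s_xu_x\|_{L^\infty_xL^2_{yT}}+\|D^s_yu_x\|_{L^\infty_xL^2_{yT}}<\infty,\label{b2}\\
\|u\|_{L^p_TL^\infty_{xy}}+\|u_x\|_{L^{12/5}_TL^\infty_{xy}}<\infty,\label{b3}\\
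\|u\|_{L^4_xL^\infty_{yT}}<\infty.\label{b4}
\end{gather}
The map $u_0\mapsto u$ is smooth from the ball $\{\|u_0\|_{H^s}<R\}$
into the class \eqref{b1}--\eqref{b4}.
\end{theorem}

We do not iterate in these six norms. We use the space $X^s_T$ of all
$u\in C([0,T];H^s)$ such that $u_t+\partial_x\Delta u\in L^1_TH^s$,
with the norm
\[
\|u\|_{X^s_T}=\|u(0)\|_{H^s}+\|u_t+\partial_x\Delta u\|_{L^1_TH^s}.
\]
In this space cases (a) and (b) need not be distinguished, and the
proof gives a wider range at no extra cost.

\begin{theorem}\label{general}
Let $k\geq2$, $s>\max\{1/4,1-2/k\}$ and $R>0$. There is
$T=T(k,s,R)\in(0,1]$ such that, whenever $\|u_0\|_{H^s}<R$, the IVP
\eqref{IVP} has exactly one solution $u\in X^s_T$. It satisfies
$\|u\|_{X^s_T}\leq2\|u_0\|_{H^s}$, and the map $u_0\mapsto u$ is
smooth from this ball into $X^s_T$.
\end{theorem}

The idea is as follows. A single kernel bound shows that a free wave
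$u$ with data in $H^s$ satisfies
\begin{equation}\label{idea}
|u(x,y,t)|\leq a(x)b(t),\qquad a\in L^{2k}(\R),\quad b\in L^{2k}(0,T).
\end{equation}
Hence, for any function $w$,
\[
\|u^kw\|_{L^1_TL^2_{xy}}\leq\|a^k\|_{L^2}\,\|b^k\|_{L^2(0,T)}\,
\|w\|_{L^\infty_xL^2_{yT}},
\]
and the last norm is the one in which Kato smoothing gains a
derivative. The bound \eqref{idea} even holds for the sum of the
absolute values of the dyadic pieces of $u$. So in a product of $k+1$
waves we apply Kato smoothing to a factor of highest frequency and
\eqref{idea} to all the others. There are no cases to separate.

This should be compared with the earlier proofs, which, like ours,
descend from the work of Kenig, Ponce and Vega \cite{KPV}. The proofs
in \cite{LP2,FaLP} rely on separately established Strichartz and
maximal estimates and on the fractional Leibniz rule of \cite{KPV}.
The note \cite{RV} is brief, but it imports the maximal estimates,
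retarded estimates for forcing terms in $L^1_xL^2_{yT}$, and a Leibniz
rule in mixed norms, and then interpolates. Linares and Ramos
\cite{LR} replace that Leibniz rule by a paraproduct and keep the
other ingredients. The proof in \cite{Gr} uses $U^p$ and $V^p$ spaces.
Here, apart from Plancherel's theorem, the local theory takes from
harmonic analysis only van der Corput's lemma and the one-dimensional
Hardy-Littlewood-Sobolev inequality.

Several ingredients are known. The closest precedent for \eqref{idea}
is in \cite{FaLP}, where $u^k$ is split as $u^{3k/4}u^{k/4}$ between a
Strichartz norm and a maximal norm. Lemma \ref{kato} and its proof are
classical \cite{KPV,Fa}. Lemma \ref{kernel} and Proposition
\ref{dyadic} are contained in the recent work of Nascimento
\cite[Lemma 2.4 and Theorem 1.1]{Na}, who also passes from the kernel
to the estimates by the $TT^*$ method. We obtain the kernel bound in a
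few lines from the symmetrization of Gr\"unrock and Herr \cite{GH}.
Sorting a product by its highest frequency is the paraproduct idea of
Bony \cite{Bon}, and the passage from free waves to $X^s_T$ is the
usual transference argument. What this paper adds is Lemma
\ref{majorant} and its use in Proposition \ref{multi}. No new range of
regularity is claimed.

The two global results of \cite{LP2} also follow quickly. For the
first we keep the standard energy argument used there.

\begin{theorem}\label{small}
If $k\geq3$ and $\|u_0\|_{H^1}$ is small enough, the $H^1$ solution of
\eqref{IVP} extends to every interval $[0,T]$.
\end{theorem}

For the second, let $\varphi$ be the positive radial $H^1$ solution of
$-\Delta\varphi+\varphi-\varphi^3=0$.

\begin{theorem}\label{globalm}
If $k=2$, $s>3/4$, $u_0\in H^s(\R^2)$ and
$\|u_0\|_{L^2}<\sqrt3\,\|\varphi\|_{L^2}$, the $H^s$ solution of
\eqref{IVP} extends to every interval $[0,T]$.
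\end{theorem}

As in \cite{LP2}, we use Bourgain's splitting of the data \cite{Bo} in
the form of Fonseca, Linares and Ponce \cite{FoLP}. We rescale first,
so that all time steps have a fixed length. This shortens the argument
and gives the range $s>3/4$ of \cite{BFR} without the $I$-method. The
ill-posedness theorem of \cite{LP2} is an independent computation with
solitary waves, and we do not revisit it.

Section \ref{linear} contains the linear estimates, with proofs.
Theorems \ref{main}--\ref{small} are proved in Section \ref{local}.
Section \ref{global} is needed only for Theorem \ref{globalm}.

\medskip

\noindent{\bf Notation.} We write $\zeta=(\xi,\eta)$ for the frequency
variable. The operators $D_x^s$ and $D_y^s$ have symbols $|\xi|^s$ and
$|\eta|^s$. The letters $M,N$ range over $2^{\mathbb Z}$, and $P_N$ is
the sharp Fourier projection onto $\{N\leq|\zeta|<2N\}$. Mixed norms
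are taken from right to left; the subscript $T$ refers to $t\in[0,T]$,
and the subscript $t$ to $t\in\R$. We write $A\lesssim B$ if
$A\leq cB$ with $c$ depending only on $k$ and the exponents involved.
Solutions are understood in the sense of distributions, with
$u^ku_x=\partial_x(u^{k+1})/(k+1)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{besov}
\sum_NN^\sigma\|P_Nf\|_{L^2}\lesssim\|f\|_{H^s}\qquad\text{if }0<\sigma<s.
\end{equation}

\section{Preliminary results}\label{linear}

The equation $u_t+\partial_x\Delta u=0$ is solved by the unitary group
$U(t)$ with symbol $e^{it\omega}$, where $\omega=\xi^3+\xi\eta^2$. We
use two textbook facts \cite[Chapter VIII]{St}. The first is van der
Corput's lemma: if $n\geq2$, $\chi\in C_c^\infty(\R)$, and $\phi$ is
real and smooth with $|\phi^{(n)}|\geq\lambda>0$ on an interval
containing the support of $\chi$, then
\begin{equation}\label{vdc}
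\Big|\int e^{i\phi}\chi\Big|\leq c_n\lambda^{-1/n}\|\chi'\|_{L^1}.
\end{equation}
The second is the Hardy-Littlewood-Sobolev inequality: if $2<r<\infty$
and $1/r+1/r'=1$, then
\begin{equation}\label{hls}
\iint\frac{|G(z)G(z')|}{|z-z'|^{2/r}}\,dzdz'\leq c_r\|G\|_{L^{r'}(\R)}^2.
\end{equation}

\begin{lemma}[Smoothing effect]\label{kato}
We have
$\|U(t)f\|_{L^\infty_xL^2_{yt}}\lesssim\big\||\zeta|^{-1}\widehat f\,\big\|_{L^2}$.
\end{lemma}

\begin{proof}
By density, let $\widehat f$ have compact support in
$\R^2\setminus\{0\}$. For fixed $\eta$, the map
$\xi\mapsto\tau=\omega(\xi,\eta)$ is a bijection of $\R$ with
derivative $3\xi^2+\eta^2\geq|\zeta|^2$. Change variables from $\xi$
to $\tau$ in the Fourier integral for $U(t)f$, apply Plancherel's
theorem in $(y,t)$, and change back. For every $x$ this gives
\[
\iint|U(t)f(x,y)|^2\,dydt=c\int\frac{|\widehat f(\zeta)|^2}{3\xi^2+\eta^2}\,d\zeta.
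\qedhere
\]
\end{proof}

All the other linear estimates come from the next bound.

\begin{lemma}[Kernel bound]\label{kernel}
There is a nonnegative $\psi\in C_c^\infty(\R^2)$, with $\psi\geq1$ on
$\{1\leq|\zeta|\leq2\}$, such that
$K(x,y,t)=\int e^{i(x\xi+y\eta+t\omega)}\psi\,d\zeta$ satisfies
\begin{equation}\label{K1}
|K(x,y,t)|\lesssim(1+|x|+|t|)^{-5/6}.
\end{equation}
Moreover, for some constant $C_0$,
\begin{equation}\label{K2}
|K(x,y,t)|\lesssim(1+|x|)^{-2}\qquad\text{if }|x|\geq C_0|t|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\mu+\nu$ and $\eta=\sqrt3(\mu-\nu)$. The phase becomes
\[
\big[(x+\sqrt3y)\mu+4t\mu^3\big]+\big[(x-\sqrt3y)\nu+4t\nu^3\big].
\]
Since $|\zeta|^2=4(\mu^2-\mu\nu+\nu^2)$, we have
$1/4\leq\max\{|\mu|,|\nu|\}\leq2$ when $1\leq|\zeta|\leq2$. Take
nonnegative $\chi_0,\chi_1\in C_c^\infty(\R)$ with $\chi_0=1$ on
$[-2,2]$, $\chi_1=1$ on $\{1/4\leq|\mu|\leq2\}$, and $\chi_1=0$ near
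the origin. Set
\[
\psi=\chi_1(\mu)\chi_0(\nu)+\chi_0(\mu)\chi_1(\nu).
\]
Then $K$ is a sum of two products of one-dimensional integrals. By
\eqref{vdc} with $n=3$, the factor containing $\chi_0$ is
$O(|t|^{-1/3})$. By \eqref{vdc} with $n=2$, used on each side of the
origin, the factor containing $\chi_1$ is $O(|t|^{-1/2})$. As $K$ is
bounded, we get $|K|\lesssim(1+|t|)^{-5/6}$.

Let $C_0=2\sup_{\operatorname{supp}\psi}|\partial_\xi\omega|$. If
$|x|\geq C_0|t|$, then on the support of $\psi$ the first
$\xi$-derivative of the phase has modulus at least $|x|/2$, and the
higher ones are $O(|x|)$. Two integrations by parts in $\xi$ give
\eqref{K2}. The two bounds together imply \eqref{K1}.
\end{proof}

Since \eqref{K1} is symmetric in $x$ and $t$, the maximal and
Strichartz estimates have the same proof.

\begin{proposition}[Maximal and Strichartz estimates]\label{dyadic}
For $12/5\leq r<\infty$,
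\begin{align}
\|U(t)P_Nf\|_{L^r_xL^\infty_{yt}}&\lesssim N^{1-1/r}\|P_Nf\|_{L^2},\label{max}\\
\|U(t)P_Nf\|_{L^r_tL^\infty_{xy}}&\lesssim N^{1-3/r}\|P_Nf\|_{L^2}.\label{str}
\end{align}
\end{proposition}

\begin{proof}
The dilation $(x,y,t)\mapsto(Nx,Ny,N^3t)$ reduces both estimates to
$N=1$. For $g\in C_c^\infty(\R^3)$, Plancherel's theorem gives
\begin{equation}\label{TT}
\Big\|P_1\int U(-t)g(t)\,dt\Big\|_{L^2}^2
\lesssim\int\psi\,\Big|\int e^{-it\omega}\widehat g(\zeta,t)\,dt\Big|^2d\zeta
=c\int_{\R^3}(K*g)\,\overline g,
\end{equation}
where the convolution is in $(x,y,t)$. Since $2/r\leq5/6$, \eqref{K1}
gives both $|K|\lesssim|x|^{-2/r}$ and $|K|\lesssim|t|^{-2/r}$. Apply
\eqref{hls} with $G(x)=\|g\|_{L^1_{yt}}$, or with
$G(t)=\|g\|_{L^1_{xy}}$. We find that \eqref{TT} is bounded by a
multiple of $\|g\|^2_{L^{r'}_xL^1_{yt}}$, and also by a multiple of
$\|g\|^2_{L^{r'}_tL^1_{xy}}$. These are the dual forms of \eqref{max}
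and \eqref{str}.
\end{proof}

We now combine the two estimates pointwise.

\begin{lemma}[Product majorant]\label{majorant}
Let $k\geq2$, $6\leq q<\infty$ and $s>\sigma:=1-\frac1{2k}-\frac3q$.
For every $f\in H^s$ there are functions $a,b\geq0$ on $\R$ such that
\[
\sum_N|U(t)P_Nf(x,y)|\leq a(x)b(t),\qquad
\|a\|_{L^{2k}}\|b\|_{L^q}\lesssim\|f\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=\frac1{2k}+\frac1q$. Then
$\frac1r\leq\frac14+\frac16=\frac5{12}$, and $\sigma\geq\frac14$. Put
\[
\alpha(x)=\sum_NN^{\sigma-1+\frac1r}\sup_{y,t}|U(t)P_Nf|,\qquad
\beta(t)=\sum_NN^{\sigma-1+\frac3r}\sup_{x,y}|U(t)P_Nf|.
\]
Proposition \ref{dyadic} and \eqref{besov} give
$\|\alpha\|_{L^r}+\|\beta\|_{L^r}\lesssim\|f\|_{H^s}$. We have
$\frac r{2k}+\frac rq=1$ and
\[
\frac r{2k}\Big(\sigma-1+\frac1r\Big)+\frac rq\Big(\sigma-1+\frac3r\Big)=0 .
\]
So H\"older's inequality for series yields
$\sum_N|U(t)P_Nf|\leq\alpha(x)^{r/(2k)}\beta(t)^{r/q}$. Take
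$a=\alpha^{r/(2k)}$ and $b=\beta^{r/q}$.
\end{proof}

Finally, we pass from free waves to $X^s_T$. Write
$F=u_t+\partial_x\Delta u$. By Duhamel's formula, $u\mapsto(u(0),F)$
is an isometry of $X^s_T$ onto $H^s\times L^1_TH^s$, so $X^s_T$ is a
Banach space. Let $m$ be Lebesgue measure on $[0,T]$ plus a unit mass
at $0$. Put $f(0)=u(0)$, and $f(\tau)=U(-\tau)F(\tau)$ for $\tau>0$.
Then Duhamel's formula reads
\begin{equation}\label{super}
u(t)=\int\mathbf 1_{\{\tau\leq t\}}\,U(t)f(\tau)\,dm(\tau),\qquad
\int\|f(\tau)\|_{H^s}\,dm(\tau)=\|u\|_{X^s_T}.
\end{equation}
The factor $\mathbf 1_{\{\tau\leq t\}}$ commutes with spatial
derivatives and does not increase mixed Lebesgue norms. By Minkowski's
inequality, a bound by $\|f\|_{H^s}$ for such a norm of $U(t)f$
therefore gives the bound by $\|u\|_{X^s_T}$ for the same norm of $u$.

\begin{corollary}\label{embed}
Let $3<p<\infty$ and $s>\max\{3/4,1-3/p\}$. Then
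$\|u\|_{L^\infty_TH^s}$ and all the norms in \eqref{b2}--\eqref{b4}
are $\lesssim\|u\|_{X^s_T}$.
\end{corollary}

\begin{proof}
It suffices to consider $u=U(t)f$. Unitarity bounds the first norm,
and Lemma \ref{kato} bounds those in \eqref{b2}. Use \eqref{max} with
$r=4$, and \eqref{str} with $r=12/5$ and $r=p$, to get
\[
\|u\|_{L^4_xL^\infty_{yt}}+\|u_x\|_{L^{12/5}_tL^\infty_{xy}}
+\|u\|_{L^p_tL^\infty_{xy}}
\lesssim\sum_N\big(N^{3/4}+N^{1-3/p}\big)\|P_Nf\|_{L^2}.
\]
Now apply \eqref{besov}.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{small}}\label{local}

We need one nonlinear estimate. Theorems \ref{main} and \ref{general}
use only the case $\rho=s$.

\begin{proposition}\label{multi}
Let $k\geq2$ and $s>\max\{1/4,1-2/k\}$. There is $\theta>0$ such that,
for $\rho\geq s$, $T>0$ and $u_1,\dots,u_{k+1}\in X^\rho_T$,
\begin{equation}\label{ME}
\|\partial_x(u_1\cdots u_{k+1})\|_{L^1_TH^\rho}\lesssim
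T^\theta\sum_{j=1}^{k+1}\|u_j\|_{X^\rho_T}\prod_{i\neq j}\|u_i\|_{X^s_T}.
\end{equation}
\end{proposition}

\begin{proof}
At $q=\max\{6,2k\}$, the number $\sigma=1-\frac1{2k}-\frac3q$ equals
$\max\{1/4,1-2/k\}$. Fix a slightly larger $q$ for which $\sigma<s$
still holds, and let $\theta=\frac12-\frac kq>0$.

Suppose first that $u_i=U(t)f_i$, where each $\widehat f_i$ has
compact support in $\R^2\setminus\{0\}$. Expand each factor into
dyadic pieces. Sort the terms by their highest frequency $N$ and by
the first index $j$ at which it occurs:
\[
u_1\cdots u_{k+1}=\sum_j\sum_Ng_{j,N},\qquad
g_{j,N}=P_Nu_j\prod_{i<j}\Big(\sum_{M<N}P_Mu_i\Big)\prod_{i>j}\Big(\sum_{M\leq N}P_Mu_i\Big).
\]
Fix $j$ and write $g_N=g_{j,N}$. Let $a_i,b_i$ be the functions that
Lemma \ref{majorant} associates with $f_i$, and put
$A=\prod_{i\neq j}a_i$ and $B=\prod_{i\neq j}b_i$. By that lemma and
H\"older's inequality,
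\begin{equation}\label{AB}
|g_N|\leq A(x)B(t)\,|P_Nu_j|,\qquad
\|A\|_{L^2}\|B\|_{L^2(0,T)}\lesssim T^\theta\prod_{i\neq j}\|f_i\|_{H^s}.
\end{equation}

Let $W(N)=N(1+N)^\rho$. For fixed $\zeta\neq0$, we have
$\widehat g_N(\zeta,t)=0$ unless $N\geq|\zeta|/(2k+2)$, and the sum of
$W(N)^{-2}$ over such $N$ is $\lesssim W(|\zeta|)^{-2}$. The
Cauchy-Schwarz inequality in $N$ thus gives
\[
W(|\zeta|)^2\Big|\sum_N\widehat g_N(\zeta,t)\Big|^2\lesssim
\sum_NW(N)^2|\widehat g_N(\zeta,t)|^2.
\]
Integrating in $\zeta$ and using \eqref{AB}, we obtain for each $t$
\[
\Big\|\partial_x\sum_Ng_N(t)\Big\|_{H^\rho}\lesssim
B(t)\Big(\sum_NW(N)^2\|A\,P_Nu_j(t)\|_{L^2_{xy}}^2\Big)^{1/2}.
\]
Now integrate in $t$. By the Cauchy-Schwarz inequality and Lemma
\ref{kato},
\begin{align*}
\Big\|\partial_x\sum_Ng_N\Big\|_{L^1_TH^\rho}
&\lesssim\|B\|_{L^2(0,T)}\|A\|_{L^2}
\Big(\sum_NW(N)^2\|P_Nu_j\|_{L^\infty_xL^2_{yt}}^2\Big)^{1/2}\\
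&\lesssim\|B\|_{L^2(0,T)}\|A\|_{L^2}\|f_j\|_{H^\rho}.
\end{align*}
With \eqref{AB}, this proves \eqref{ME} for these free waves.

Next, let $u_i\in X^\rho_T$ have spatial frequencies in a fixed
compact subset of $\R^2\setminus\{0\}$. Then \eqref{super} converges
absolutely at every point, and
\[
\prod_iu_i(t)=\int\mathbf 1_{\{\max_i\tau_i\leq t\}}\prod_iU(t)f_i(\tau_i)\,
dm(\tau_1)\cdots dm(\tau_{k+1}).
\]
Minkowski's inequality gives \eqref{ME}.

In general, approximate $u_i$ in $X^\rho_T$ by
$\sum_{1/n\leq N\leq n}P_Nu_i$. By the case just proved and
multilinearity, the differentiated products form a Cauchy sequence in
$L^1_TH^\rho$. Lemma \ref{majorant} and \eqref{super} show that
$X^s_T$ embeds continuously in $L^{2k}_{\rm loc}(\R^2\times[0,T])$.
Since $2k\geq k+1$, the products converge in $L^1_{\rm loc}$, so the
limit is $\partial_x(u_1\cdots u_{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
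The solutions in $X^s_T$ are the fixed points of
\[
\Psi(u)(t)=U(t)u_0-\frac1{k+1}\int_0^tU(t-t')\partial_x(u^{k+1})(t')\,dt'.
\]
The definition of the norm and Proposition \ref{multi} give
$\|\Psi(0)\|_{X^s_T}=\|u_0\|_{H^s}$ and
\begin{equation}\label{contr}
\|\Psi(u)-\Psi(v)\|_{X^s_T}\leq
CT^\theta\max\{\|u\|_{X^s_T},\|v\|_{X^s_T}\}^k\,\|u-v\|_{X^s_T}.
\end{equation}
Choose $T\leq1$ with $CT^\theta(2R)^k\leq1/2$. Then $\Psi$ is a
contraction of the closed ball of radius $2R$, and its fixed point
satisfies $\|u\|_{X^s_T}\leq2\|u_0\|_{H^s}<2R$. The map
$(u_0,u)\mapsto\Psi(u)$ is a continuous polynomial, and its derivative
in $u$ has norm at most $1/2$ inside that ball. By the implicit
function theorem, $u$ depends smoothly on $u_0$.

By \eqref{contr}, any two solutions in $X^s_T$ with the same datum
agree on an interval whose length depends only on their norms. These
norms do not increase on restriction to a subinterval. So the argument
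can be repeated, and the solutions agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a) we have $\frac{12}7(k-1)<p<2(k-1)\leq12$. In case (b) we
have $p>2(k-2)\geq\frac{12}7(k-1)$ and
$1-\frac3{2(k-2)}\geq1-\frac2k\geq\frac34$. Thus, in both cases,
\[
p>\tfrac{12}7(k-1)>3,\qquad s>\max\{3/4,\ 1-2/k,\ 1-3/p\}.
\]
Theorem \ref{general} and Corollary \ref{embed} now give a solution in
the class \eqref{b1}--\eqref{b4} that depends smoothly on $u_0$.

It remains to prove uniqueness in this larger class. We use the
classical $L^2$ energy estimate. Let $u,v$ be solutions with the same
datum that satisfy \eqref{b1} and \eqref{b3}. Since
$\frac{k-1}p+\frac5{12}<1$, the function
\[
\Lambda(t)=\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)^{k-1}
\big(\|u_x(t)\|_{L^\infty}+\|v_x(t)\|_{L^\infty}\big)
\]
is integrable on $[0,T]$. Put $w=u-v$ and
$h=\frac1{k+1}\sum_{j=0}^ku^jv^{k-j}$. Then
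\[
w_t+\partial_x\Delta w=-\partial_x(hw)=v^kv_x-u^ku_x .
\]
The right side has $L^2$ norm at most
$\Lambda(t)(\|u\|_{L^2}+\|v\|_{L^2})$, so it lies in $L^1_TL^2$. Hence
$U(-t)w(t)$ is absolutely continuous in $L^2$, and for almost every
$t$,
\[
\frac d{dt}\|w\|_{L^2}^2=-2\int w\,\partial_x(hw)=-\int h_xw^2
\lesssim\Lambda(t)\|w\|_{L^2}^2 .
\]
To justify the second equality, note that for almost every $t$ the
functions $h,w$ are bounded and Lipschitz in $x$. Thus
$\partial_x(hw^2)=2w\,\partial_x(hw)-h_xw^2$. Both this function and
$hw^2$ lie in $L^1(\R^2)$, so its integral is zero. Gronwall's
inequality now gives $w=0$.
\end{proof}

This completes the local theory. The global results use the following
standard consequence.

\begin{corollary}\label{persist}
Let $k,s$ be as in Theorem \ref{general}, and let $u\in X^s_T$ solve
\eqref{IVP}. If $u_0\in H^\rho$ with $\rho>s$, then $u\in X^\rho_T$.
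If $u_0\in H^1$, then $I_1(u(t))$ and $I_2(u(t))$ are constant.
\end{corollary}

\begin{proof}
By Theorem \ref{general}, $u$ remains an $X^\rho$ solution as long as
its $H^\rho$ norm stays bounded. By \eqref{ME}, this norm at most
doubles on any interval of length $\delta$, where $\delta$ depends
only on $k,s,\rho$ and $\|u\|_{X^s_T}$. This proves the first claim.
Data in $\bigcap_\rho H^\rho$ therefore give smooth solutions, for
which the conservation laws follow by integration by parts. They
extend to $H^1$ data by continuous dependence in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\|u_0\|_{H^1}\leq\delta<1$. As long as
$\|\nabla u(t)\|_{L^2}\leq1$, Corollary \ref{persist} and the
Gagliardo-Nirenberg inequality
$\|f\|_{L^{k+2}}^{k+2}\lesssim\|f\|_{L^2}^2\|\nabla f\|_{L^2}^k$ give
\[
\|\nabla u(t)\|_{L^2}^2\leq I_2(u_0)+c\,\|u_0\|_{L^2}^2\leq C\delta^2.
\]
If $C\delta^2<1$, this bound persists by continuity. So the $H^1$ norm
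stays bounded, and Theorem \ref{general} can be iterated with a fixed
time step.
\end{proof}

\section{Global well-posedness for the modified ZK}\label{global}

From now on $k=2$. By Corollary \ref{persist}, we may assume
$3/4<s<1$.

\subsection{Auxiliary results}

Lemma \ref{kernel} also gives the maximal estimate of Faminskii
\cite{Fa}, by the argument of \cite[Proposition 2.5]{Na}.

\begin{lemma}\label{L2max}
If $T\leq1$, then $\|u\|_{L^2_xL^\infty_{yT}}\lesssim\|u\|_{X^s_T}$.
\end{lemma}

\begin{proof}
By \eqref{K1} and \eqref{K2},
$\int\sup_{y,\,|t|\leq S}|K|\,dx\lesssim(1+S)^{1/6}$ for every $S>0$.
If $g$ is supported in $0\leq t\leq S$, Young's inequality bounds
\eqref{TT} by a multiple of $(1+S)^{1/6}\|g\|^2_{L^2_xL^1_{yt}}$.
Duality and scaling, with $S=N^3$, give
\[
\|U(t)P_Nf\|_{L^2_xL^\infty_{yT}}\lesssim N^{1/2}(1+N^3)^{1/12}\|P_Nf\|_{L^2}
\lesssim(N^{1/2}+N^{3/4})\|P_Nf\|_{L^2}.
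\]
Conclude by \eqref{besov} and \eqref{super}.
\end{proof}

The next lemma says that the nonlinear part of the flow is Lipschitz
from $L^2$ to $H^1$ on bounded subsets of $H^s$. It is a version, at
unit scale, of the smoothing estimate in \cite[Section 4]{LP2}.

\begin{lemma}\label{gain}
For every $R>0$ there are $T\in(0,1]$ and $C_R>0$ such that the
solutions $u,v$ with data $\|u_0\|_{H^s},\|v_0\|_{H^s}<R$ exist on
$[0,T]$ and satisfy
\[
\|u(T)-v(T)-U(T)(u_0-v_0)\|_{H^1}\leq C_R\|u_0-v_0\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For small $T$, Theorem \ref{general} gives
$\|u\|_{X^s_T},\|v\|_{X^s_T}\leq2R$. The difference $w=u-v$ solves
$w_t+\partial_x\Delta w=-G$, where $G=u^2w_x+(u+v)v_xw$. We have
$|G|\leq VH$, with $V=|u|+|v|$ and $H=|uw_x|+|v_xw|$. By Lemmas
\ref{kato} and \ref{L2max}, Corollary \ref{embed} and \eqref{super},
\[
\|H\|_{L^2_{xyT}}\leq\|u\|_{L^2_xL^\infty_{yT}}\|w_x\|_{L^\infty_xL^2_{yT}}
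+\|v_x\|_{L^2_TL^\infty_{xy}}\|w\|_{L^\infty_TL^2_{xy}}\lesssim R\|w\|_{X^0_T}.
\]
Corollary \ref{embed} with $p=4$ gives
$\|V\|_{L^2_TL^\infty_{xy}}\lesssim T^{1/4}R$, and Lemma \ref{L2max}
gives $\|V\|_{L^2_xL^\infty_{yT}}\lesssim R$. Therefore
\[
\|G\|_{L^1_TL^2_{xy}}\lesssim T^{1/4}R^2\|w\|_{X^0_T},\qquad
\|G\|_{L^1_xL^2_{yT}}\lesssim R^2\|w\|_{X^0_T}.
\]
Since $\|w\|_{X^0_T}=\|w(0)\|_{L^2}+\|G\|_{L^1_TL^2_{xy}}$, the first
bound gives $\|w\|_{X^0_T}\leq2\|w(0)\|_{L^2}$ if $T$ is small enough.
The function to be estimated is $z=-\int_0^TU(T-t)G(t)\,dt$. We have
$\|z\|_{L^2}\leq\|G\|_{L^1_TL^2_{xy}}$, and the dual of Lemma
\ref{kato} gives $\|\nabla z\|_{L^2}\lesssim\|G\|_{L^1_xL^2_{yT}}$.
The lemma follows.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{globalm}]
Assume $u_0\neq0$, and fix $m_0$ with
$I_1(u_0)<m_0<3\|\varphi\|_{L^2}^2$. Weinstein's inequality \cite{We}
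states that
$\|f\|_{L^4}^4\leq2\|\varphi\|_{L^2}^{-2}\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2$
for $f\in H^1(\R^2)$. It gives
\[
I_2(f)\geq\Big(1-\frac{I_1(f)}{3\|\varphi\|_{L^2}^2}\Big)\|\nabla f\|_{L^2}^2 .
\]
So the set $\mathcal K=\{f\in H^1: I_1(f)\leq m_0,\ I_2(f)\leq2\}$ is
bounded in $H^1$. Choose $R$ such that $\|f\|_{H^1}<R-1$ on
$\mathcal K$, and let $T$ be given by Lemma \ref{gain}.

Consider the rescaled solution $u_\lambda$ in \eqref{scaling}, with
$\lambda$ small, and define $\varepsilon$ by
\[
\varepsilon^{1-s}=\|u_\lambda(0)\|_{\dot H^s}=\lambda^s\|u_0\|_{\dot H^s}.
\]
Write $u_\lambda(0)=h_0+w_0$, where $h_0$ carries the frequencies
$|\zeta|\leq1/\varepsilon$ and $w_0$ the others. Then
$I_1(h_0)\leq I_1(u_0)$ and $I_2(h_0)\leq\|\nabla h_0\|_{L^2}^2\leq1$.
Also, for small $\lambda$,
\[
\|w_0\|_{L^2}\leq\varepsilon,\qquad
\|w_0\|_{H^s}\leq\varepsilon+\varepsilon^{1-s}\leq1.
\]

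Suppose that $u_\lambda$ exists on $[0,nT]$ and that
\[
h_n:=u_\lambda(nT)-U(nT)w_0\in\mathcal K.
\]
The data $u_\lambda(nT)$ and $h_n$ both have $H^s$ norm less than $R$,
and they differ by at most $\varepsilon$ in $L^2$. Let $v$ be the
solution with datum $h_n$. By Lemma \ref{gain}, $u_\lambda$ extends to
$[0,(n+1)T]$ and
\[
\|h_{n+1}-v(T)\|_{H^1}\leq C_R\,\varepsilon.
\]
By Corollary \ref{persist}, $v(T)\in H^1$ and $I_j(v(T))=I_j(h_n)$ for
$j=1,2$. In particular $v(T)\in\mathcal K$. Since $I_1$ and $I_2$ are
Lipschitz on bounded subsets of $H^1$, we get
\[
I_j(h_{n+1})\leq I_j(h_n)+C_1\varepsilon,\qquad j=1,2,
\]
with $C_1$ independent of $n$ and $\lambda$.

By induction, $h_n\in\mathcal K$ as long as
$C_1n\varepsilon\leq\min\{1,m_0-I_1(u_0)\}$. Thus $u_\lambda$ exists
for a time at least $c/\varepsilon$, with $c>0$ independent of
$\lambda$. Undoing the scaling, $u$ exists for a time at least
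\[
c\,\lambda^3/\varepsilon=c\,\|u_0\|_{\dot H^s}^{-1/(1-s)}\,\lambda^{(3-4s)/(1-s)}.
\]
Since $s>3/4$, this tends to infinity as $\lambda\to0$.
\end{proof}

\end{document}
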